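# THE CONTACT PROCESS WITH FAST VOTING AND THE MUTATION THRESHOLD OF ONE-DIMENSIONAL STEPPING STONE MODELS

Claude

*Autonomous unpublished manuscript*

Add voter dynamics at rate $\theta$ to a contact process on $\mathbb Z$ with birth rate $\lambda$ and death rate 1. Durrett, Liggett and Zhang showed that the critical value $\lambda_c$ has order $\sqrt\theta$, and suggested that $\lambda_c/\sqrt\theta$ might tend to $1/\sqrt2$. We show that the ratio converges and that its limit $b_c$ lies in $[1,\sqrt2]$. The constant is universal. For a stepping stone model with colonies of size $M=o(\sqrt\theta)$ and symmetric finite-range kernels for voting and births, $\lambda_c\sim b_c\sqrt\theta/(\sigma\gamma)$, where $\sigma^2$ is the dispersal variance and $\gamma$ is computed from the potential kernel.

**1. Introduction.** Durrett, Liggett and Zhang [4] studied the sum of a contact process and a fast voter model. Let $\eta_t$ be the set of sites in state 1, and let $n_i(x)$ count the nearest neighbors of $x$ in state $i$. Site $x$ changes from 1 to 0 at rate $1+\theta n_0(x)$, and from 0 to 1 at rate $(\lambda+\theta)n_1(x)$. Let $\lambda_c(\theta)$ be the critical value for the existence of a nontrivial stationary distribution. They found its exact asymptotics on $\mathbb Z^d$ for $d\ge2$. On $\mathbb Z$ they proved

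THEOREM 1. *As $\theta\to\infty$, $\liminf\lambda_c(\theta)/\sqrt\theta\ge1/\sqrt2$ and $\limsup\lambda_c(\theta)/\sqrt\theta<\infty$.*

They left open whether the lower bound is the right answer, as well as the problem of finding a reasonable upper bound. Our first result deals with both.

THEOREM 2. *On $\mathbb Z$, for every $\theta>0$,*
$$\frac{1+\sqrt{1+4\theta}}2\le\lambda_c(\theta)\le1+\sqrt{1+2\theta}.$$

Our main result is that $\lambda_c/\sqrt\theta$ converges, and that its limit governs a whole family of stepping stone models. Put a colony of $M$ individuals at each point of $\mathbb Z$. Fix symmetric finite-range probability distributions $p$ and $q$ on $\mathbb Z\setminus\{0\}$, with $p$ irreducible and of variance $\sigma^2$. Each individual is updated as follows.

1. At rate $2\theta$ it copies a random member of the colony at a displacement drawn from $p$.
2. At rate $2\lambda$ it picks a random member of the colony at a displacement drawn from $q$, and becomes a 1 if that member is a 1.
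3. At rate 1 it becomes a 0.

The model of [4] has $M=1$ and $p=q$ uniform on $\{-1,1\}$. We call it the *nearest-neighbor model*.

Tracing potential ancestors gives a dual process $\xi_t$. Its particles jump at rate $2\theta$, give birth at rate $2\lambda$, die at rate 1, and coalesce when they occupy the same individual. With superscripts for initial states,
$$P(\eta_t^B\cap A\ne\emptyset)=P(\xi_t^A\cap B\neq\emptyset).\tag{1}$$
In particular, the density of 1's in the largest stationary distribution is the survival probability of the dual started from one particle.

To guess the critical value, note that a particle travels a distance of order $L=\sigma\sqrt\theta$ in its lifetime. A birth matters only if the child gets that far from its parent before the two coalesce. The probability of this is determined by the potential kernel
$$a(z)=\sum_{n\ge0}\{p^{*n}(0)-p^{*n}(z)\}.$$
We will see that it is about $\sigma^2\gamma/L$, where
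$$\gamma=M-1+\sum_zq(z)a(z).$$
So births and deaths should balance when $\lambda\sigma\gamma/\sqrt\theta$ is of order 1.

THEOREM 3. *There are a constant $b_c\in[1,\sqrt2]$ and a function $\rho$, zero on $(0,b_c)$ and positive on $(b_c,\infty)$, which do not depend on $p$, $q$ or $M$ and have the following properties. If $\theta\to\infty$ and $M/\sqrt\theta\to0$, then*
$$\lambda_c\,\sigma\gamma/\sqrt\theta\to b_c.$$
*If in addition $\lambda\sigma\gamma/\sqrt\theta\to b\in(0,\infty)\setminus\{b_c\}$, then the density of 1's in the largest stationary distribution converges to $\rho(b)$.*

In genetic language, type 1 has selective advantage $s=\lambda/\theta$ and mutates at rate $u=1/(2\theta)$ per generation. When $q=p$ we have $\gamma=M$, so the favored type is lost at the threshold $u\sim(M\sigma s)^2/(2b_c^2)$. A threshold quadratic in $s$ is familiar in the physics literature; see, for example, [9].

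The closest rigorous work concerns the Brownian net of Sun and Swart [15]. Newman, Ravishankar and Schertzer [12] added killing to the net, obtained it as a limit of nearest-neighbor systems, and showed that it has a percolation transition. Sun, Swart and Yu [16] proved convergence to the net without killing for walks that can cross, when births and jumps use the same kernel. Such scaling limits do not by themselves give convergence of critical values. The limit constructed below should be the point set of the killed net, but we neither prove nor use this. We do not have a closed form for $b_c$.

Our starting point is an idea of Durrett and Restrepo [5]. In the neutral stepping stone model two lineages have many chances to coalesce, each of them small. They added up these chances by observing the difference of the lineages only when it crosses a strip of intermediate width, and computing the probability of success per crossing from the potential kernel. We apply this device to separation: a lineage has many children, and each has a small chance to cross the strip. Their Theorem 2 also explains our condition on $M$. When $M$ has order $\sqrt\theta$, coalescence takes an exponential amount of Brownian local time. The limit process is then different, and we do not treat that case.

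Theorem 2 is proved in Section 2. The lower bound uses the known shock measures for branching and coalescing walks [1, 8]. The upper bound adapts the renewal method of Holley and Liggett [6]; Liggett [11] proved a related bound in discrete time. Section 3 derives Theorem 3 from three propositions. Proposition 1, proved in Section 4, gives estimates that are uniform in $\theta$. Proposition 2, proved in Section 5, shows that all the duals have the same limit. Proposition 3, proved in Section 6, is a finite-size criterion for survival of the limit. We obtain it in the nearest-neighbor model, where the edge arguments of Durrett [2] are available, and Proposition 2 carries it to the other models.

**2. Proof of Theorem 2.** In this section we consider the nearest-neighbor model and write $\Lambda=\lambda+\theta$.

*Lower bound.* Let $g(A)$ be the survival probability of $\xi^A$. It is increasing in $A$ and is annihilated by the generator. Let $\mu_n$ be the law of the random subset of $[0,n]$ that contains $0$ and $n$, and contains each other site independently with probability $\kappa=\lambda/\Lambda$. Put $G(n)=\int g\,d\mu_n$. For $n\geq1$ we integrate the generator against $\mu_n$, one edge at a time.

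Across an edge, $10\leftrightarrow01$ at rate $\theta$, each of these becomes $11$ at rate $\lambda$, and $11$ becomes each of them at rate $\theta$. These moves are reversible for product measure with density $\kappa$, so edges inside $(0,n)$ contribute 0. The edge $(n,n+1)$ contributes $\Lambda\{G(n+1)-G(n)\}$. On $(n-1,n)$ the flows between $01$ and $11$ cancel, leaving $\theta\{G(n-1)-G(n)\}$. The left end is symmetric; when $n=1$, the edge $(0,1)$ supplies both inward terms.

A death at an end removes a geometric length $J$ with mean $1/\kappa$, truncated at $n$. Interior deaths can only decrease $g$. Hence
$$0\le\Lambda\{G(n+1)-G(n)\}+\theta\{G(n-1)-G(n)\}+EG((n-J)^+)-G(n).$$
Thus $G$ is bounded and subharmonic, away from 0, for a random walk with drift $\lambda-\Lambda/\lambda$. If $\lambda^2<\lambda+\theta$, this walk reaches 0, so $G(1)\le G(0)$. The equation for one particle is $G(0)=2\lambda\{G(1)-G(0)\}$. Therefore $G(0)=0$, which proves the lower bound.

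*Upper bound.* Suppose $\lambda\ge1+\sqrt{1+2\theta}$. Then $t_\pm=(\theta+1\pm\sqrt{1+2\theta})/\Lambda$ lie in $(0,1]$. Let $m$ be the semicircle law on $[t_-,t_+]$, and set
$$F(1)=1,\qquad F(n)=\frac{1+2\theta}{2\Lambda}\int t^{n-2}\,m(dt),\quad n\ge2.$$
The generating function of the semicircle moments gives
$$\phi(x)=\sum_{n\ge1}F(n)x^n=\Lambda-\theta x-\sqrt{(\Lambda-\theta x)^2-2\Lambda x},\qquad 0\le x\le1.$$
The ratios $F(n+1)/F(n)$ are at most 1. They are nondecreasing, by the Cauchy–Schwarz inequality and because the first two are $(\theta+1/2)/\Lambda$ and $(\theta+1)/\Lambda$. Since $\phi(1)<\infty$, there is a stationary renewal set in $\mathbb Z$, of density $\nu>0$, whose spacings are at least $n$ with probability $F(n)$.

Let $u_n$ be its renewal sequence, $w_n=u_n-u_{n+1}$, and $\hat w(x)=\sum_{n\ge0}w_nx^n$. The renewal equation gives $x/\phi(x)=1-x\hat w(x)$. Kaluza's theorem [7] says that the reciprocal of a power series with positive log-convex coefficients has nonpositive coefficients after the constant term. So $w_n\ge0$. The quadratic equation for $\phi$ becomes $(1-x\hat w)(2\Lambda\hat w-2\theta)=1$, that is,
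$$2\Lambda w_0=1+2\theta,\qquad\Lambda(w*w)_n=\Lambda w_{n+1}+\theta w_n.\tag{2}$$

For finite $A$, let $h(A)$ be the probability that the renewal set meets $A$. Given a renewal at $k$, let $U_k$ and $V_k$ be the probabilities of no renewal in $A\cap(-\infty,k)$ and in $A\cap(k,\infty)$, respectively. Adding or removing $k$ changes $h$ by $\nu U_kV_k$. If $\mathcal G$ is the generator of $\eta$, then
$$\mathcal Gh(A)/\nu=\sum_ig_i-\sum_{k\in A}U_kV_k.\tag{3}$$
Here $g_i=\Lambda U_{i+1}V_{i+1}-\theta U_iV_i$ if $i\in A$ and $i+1\notin A$. It is the mirror image of this if $i\notin A$ and $i+1\in A$, and it is 0 otherwise.

Decomposing by the leftmost renewal in $A$ gives $U_k=1-\sum_{j\in A,j<k}U_ju_{k-j}$. From this and its reflection,
$$U_i^*:=\sum_{j\in A,\,j\le i}U_jw_{i-j}=U_{i+1}-U_i1_{\{i\notin A\}},$$
$$V_i^*:=\sum_{k\in A,\,k>i}V_kw_{k-i-1}=V_i-V_{i+1}1_{\{i+1\notin A\}}.$$
Both are nonnegative, and by (2),
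$$\Lambda\sum_iU_i^*V_i^*=\sum_{j,k\in A,\ j<k}U_jV_k(\Lambda w_{k-j}+\theta w_{k-j-1}).$$
Summing first over $j$, the right side is $\sum_{k\in A}V_k\{\Lambda(U^*_k-w_0U_k)+\theta U^*_{k-1}\}$. Summing first over $k$ gives the mirror image. Adding the two and using $2\Lambda w_0=1+2\theta$, we get $\sum_{k\in A}U_kV_k=\sum_ie_i$, where
$$\begin{aligned}e_i={}&1_{\{i\in A\}}(\Lambda V_iU_i^*+\theta U_iV_i^*-\theta U_iV_i)\\&+1_{\{i+1\in A\}}(\Lambda U_{i+1}V_i^*+\theta V_{i+1}U_i^*-\theta U_{i+1}V_{i+1})-2\Lambda U_i^*V_i^*.\end{aligned}$$
If both $i$ and $i+1$ are in $A$, then $e_i=0$. If neither is, then $e_i\le0$. If only $i$ is, then
$$g_i-e_i=V_i^*(\Lambda U_i^*-\theta U_i)\ge V_i^*U_i(\Lambda w_0-\theta)\ge0,$$
and the remaining case is symmetric. By (3), $h(\eta_t)$ is a submartingale, so $P(\eta_t^0\ne\emptyset)\ge\nu$ for all $t$.

To produce a stationary distribution we use a self-duality of the kind found by Sudbury and Lloyd [14]. For finite sets let $H(A,B)=(\theta/\Lambda)^{|A\cap B|}$. Applying $\mathcal G$ in the first variable multiplies $H$ by
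$$(2\lambda+\lambda/\theta)|A\cap B|-\lambda\,|\{(x,y)\in A\times B:|x-y|=1\}|.$$
This is symmetric in $A$ and $B$, so $EH(\eta_t^A,B)=EH(A,\eta_t^B)$. Taking $A=\{0\}$ and $B\uparrow\mathbb Z$ gives $P(0\in\eta_t^{\mathbb Z})\ge P(\eta_t^0\ne\emptyset)\ge\nu$. This proves Theorem 2.

**3. Proof of Theorem 3.** We state three propositions, to be proved in Sections 4–6, and deduce the theorem from them. Throughout, $\theta$ is large, $L=\sigma\sqrt\theta$ and $M/L\to0$. For a site $x\in\mathbb Z\times\{1,\dots,M\}$, its *position* $\bar x$ is its colony number divided by $L$. Distances and intervals refer to positions, and we ignore integer parts. We write $A_\theta\to A$ if $|A_\theta|=|A|$ and the positions in $A_\theta$ converge to the distinct points of the finite set $A\subset\mathbb R$.

It is useful to allow any symmetric birth rates $\beta(z)$ supported on $0<|z|\le L$. Our model has $\beta=2\lambda q$. Construct the dual from independent Poisson processes. Each site sends jump arrows at rate $2\theta p(z)$, and birth arrows at rate $\beta(z)$, to a random site of the colony $z$ steps away. It carries death marks at rate 1.

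A *path* must follow the jump arrows it meets and may follow birth arrows. It is *open* if it avoids death marks. A *walk* is a path that uses no birth arrows. Then $\xi_t^A$ is the set reached at time $t$ by open paths from $A$, and $\xi_t^{A\cup B}=\xi_t^A\cup\xi_t^B$.

For distinct sites whose colonies differ by $z$, put
$$d(x,y)=d(z)=\frac{\sigma^2}{L}\big(a(z)+M-1+1_{\{z=0\}}\big),$$
and let $d(x,x)=0$. Define the *strength* of $\beta$ by
$$b(\beta)=\frac12\sum_z\beta(z)d(z).$$
In our model $b(\beta)=\lambda\sigma\gamma/\sqrt\theta$.

PROPOSITION 1. *There is a $C$, depending only on $p$ and on an upper bound for $b(\beta)$, such that for $t,R>0$:*

(a) $E|\xi_t^x|^2\le Ce^{Ct}$;

(b) $E|\xi_t^y\setminus\xi_t^x|\le Cd(x,y)e^{Ct}/\sqrt t$;

(c) *with probability at least $1-Ce^{Ct-R}$, every point of $\xi_t^x$ is reached by an open path that stays within distance $R$ of $\bar x$;*

(d) *for $t\le1$, with probability at least $1-C\sqrt t$, $\xi_t^x$ contains no point other than the endpoint of the walk from $x$.*

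Call a sequence of birth rates *$b$-admissible* if its range is $o(L)$ and $b(\beta)\to b\in(0,\infty)$. We identify a configuration with the point measure of its positions and use the weak topology on finite measures.

PROPOSITION 2. *If $\beta$ is $b$-admissible, $A_\theta\to A$ and $t>0$, then $\xi_t^{A_\theta}$ converges in distribution to a finite point process $\zeta_t^A$ whose law depends only on $b$, $t$ and $A$. Also $E|\xi_t^{A_\theta}|\to E|\zeta_t^A|$.*

By monotonicity of the discrete systems, $E|\zeta_t^0|$ is nondecreasing in $b$, and $P(\zeta_t^0\ne\emptyset)$ is nonincreasing in $t$. With $\sup\emptyset=0$, define
$$b_c=\sup\{b:E|\zeta_t^0|<1\text{ for some }t\},\qquad\rho(b)=\lim_{t\to\infty}P(\zeta_t^0\ne\emptyset).$$
Given $K$ and $D$, a *seed* is a set of $K$ points at mutual distances at least $D$.

PROPOSITION 3. *Let $b>b_c$. Then $\rho(b)>0$, and there is an $\alpha>0$ with the following property. For each $\varepsilon>0$ there are $K$ and $D$ such that, for all large integers $T$ and $W=\alpha T/5$, one can choose $K$ closed intervals in $(W,3W)$ and $K$ in $(-3W,-W)$, all more than $D$ apart, for which*
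$$P(\zeta_T^A\text{ meets all }2K\text{ intervals})\ge\begin{cases}1-3\varepsilon,&A\text{ a seed in }[-W,W],\\ \rho(b)-2\varepsilon,&A=\{0\}.\end{cases}$$

Suppose now that $\lambda\sigma\gamma/\sqrt\theta\to b$. If $b<b_c$, Proposition 2 gives a $t$ and a $c<1$ with $E|\xi_t^x|\le c$ for large $\theta$. By additivity $E|\xi_{nt}^x|\le c^n$. So the dual dies out, and $\rho(b)=0$.

For $b>b_c$ we use the comparison with oriented percolation in Theorems 4.1 and 4.3 of [3]. In our setting it says that for each $k$ and $\delta>0$, the following holds for all small $\varepsilon$. Suppose that for every seed in $[-W,W]$, with probability at least $1-5\varepsilon$, open paths from the seed that stay in $[-kW,kW]$ produce seeds in both $[W,3W]$ and $[-3W,-W]$ at time $T$. Then the process started from a seed in $[-W,W]$ survives with probability at least $1-\delta$.

Take $k\ge2+5C/\alpha$, with $C$ from Proposition 1. Given $\delta$, choose $\varepsilon$, and then $K$ and $D$. The seeds in $[-W,W]$ form a compact family. Enlarging the intervals slightly to open ones, Propositions 2 and 3 show that for large $\theta$ every such seed produces the two new seeds with probability at least $1-4\varepsilon$. By Proposition 1(c), confining the paths to $[-kW,kW]$ costs at most $KCe^{-W}$, which is less than $\varepsilon$ if $T$ is large. So the comparison applies.

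Using the second case of Proposition 3,
$$\liminf_{\theta\to\infty}P(\xi^x\text{ survives})\ge(\rho(b)-2\varepsilon)(1-\delta).$$
The $\limsup$ is at most $P(\zeta_t^0\ne\emptyset)$ for every $t$. Hence the survival probability converges to $\rho(b)>0$.

Survival is monotone in $\lambda$, so $\lambda_c\sigma\gamma/\sqrt\theta\to b_c$ in $[0,\infty]$. Applying this to the nearest-neighbor model and using Theorem 2 gives $1\le b_c\le\sqrt2$. This proves Theorem 3.

**4. Proof of Proposition 1.** From now on $c$ and $C$ are positive constants that may change from line to line. We need the following properties of the potential kernel ([13], Sections 28–30):
$$\sum_yp(y-z)a(y)=a(z)+1_{\{z=0\}},\qquad a(z)>0\ \text{ for }z\ne0,\qquad a(z)\sim|z|/\sigma^2.$$
They imply that $d(x,y)\ge c(|\bar x-\bar y|+1/L)$ for $x\ne y$. Since $M=o(L)$, they also imply that $d(x,y)-|\bar x-\bar y|\to0$ uniformly when $|\bar x-\bar y|$ is bounded.

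Let $X$ and $Y$ be the walks from $x$ and $y$. Let $\tau$ be their meeting time, and put
$$\tau_\varepsilon=\tau\wedge\inf\{t:|\bar X_t-\bar Y_t|\ge\varepsilon\}.$$

LEMMA 1. *The process $d(X_t,Y_t)$ is a martingale. With $d=d(x,y)$, for $\varepsilon\ge1/L$ and $t>0$,*
$$E\tau_\varepsilon\le C\varepsilon d,\qquad P(\tau>t)\le Cd/\sqrt t,\qquad E(\tau\wedge t)\le Cd\sqrt t.$$

PROOF. A jump into the other walk's colony causes a meeting with probability $1/M$. So after a jump that makes the difference of the colonies $z$, the mean of $Ld/\sigma^2$ is $a(z)+M-1$, even when $z=0$. The equation for $a$ now gives the martingale property.

Optional stopping gives $P(\tau_\varepsilon<\tau)\le Cd/\varepsilon$. To bound $E\tau_\varepsilon$ we may assume $|\bar x-\bar y|<\varepsilon$. Since $(\bar X_t-\bar Y_t)^2-4t$ is a martingale up to $\tau$,
$$4E\tau_\varepsilon\le(\varepsilon+C/L)^2P(\tau_\varepsilon<\tau)\le C\varepsilon d.$$
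Thus $P(\tau>t)\le Cd/\varepsilon+C\varepsilon d/t$. Take $\varepsilon=\sqrt t$ to get the second bound, which is trivial if $\sqrt t<1/L$. Integration gives the third. □

By Kolmogorov's inequality, for any stopping time $S$ and $\delta\le1$,
$$P(\text{a given walk meets a death mark or moves by }\delta\text{ by time }S)\le C\delta^{-2}ES.\tag{4}$$
Say that $Y$ is *free of $X$ for time $s$* if $\tau>s$, or if $X$ meets a death mark before $\tau\wedge s$. Let $Y_s^*=\sup_{r\le s}|\bar Y_r-\bar y|$. We claim that
$$E(e^{Y_s^*};\,Y\text{ is free of }X\text{ for time }s)\le Cd(x,y)e^{Cs}/\sqrt s.\tag{5}$$
The event $\{\tau>s,\ Y_s^*\le1\}$ contributes at most $eP(\tau>s)$. On the rest of the event, $X$ meets a death mark or $Y$ moves by 1 by time $\tau\wedge s$. This has probability at most $Cd\sqrt s$, by (4) and Lemma 1. The strong Markov property at that moment and the bound $Ee^{Y_s^*}\le Ce^{Cs}$ give (5).

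Consider a path from $x$ that uses birth arrows at times $s_1<\dots<s_n$, and put $s_{n+1}=t$. Call it *reduced* if, for each $i$, the walk from the head of the $i$th arrow is free of the walk from its tail for time $s_{i+1}-s_i$. An open path to a given point with the fewest birth arrows is reduced, since otherwise one arrow could be skipped.

Give a path the weight $e^\Delta$, where $\Delta$ is the sum of the lengths of its birth arrows and the maximal displacements of its $n+1$ walk segments. Disjoint time intervals are independent, and $\sum_z\beta(z)d(z)=2b(\beta)$. By (5), the expected total weight of the reduced paths with $n$ birth arrows is therefore at most
$$C^{n+1}e^{Ct}\int_{0<s_1<\dots<s_n<t}\prod_{i=1}^n\frac{ds_i}{\sqrt{s_{i+1}-s_i}}=C^{n+1}e^{Ct}\frac{(\pi t)^{n/2}}{\Gamma(1+n/2)}.\tag{6}$$
The sum over $n\ge0$ is at most $Ce^{Ct}$, so Markov's inequality gives (c). For $t\le1$ the sum over $n\ge1$ is at most $C\sqrt t$, which gives (d).

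If an open path from $y$ ends outside $\xi_t^x$, then its first segment is free of the walk from $x$. This puts an extra factor $Cd(x,y)/\sqrt{s_1}$ into the integral in (6). Summing over $n$ gives (b).

For (a), erase the death marks. For each pair of points of $\xi_t^x$, choose two paths to them that together use the fewest birth arrows, and let $s_1<\dots<s_n$ be the times of these arrows. By minimality, the walks from the two ends of the $i$th arrow have not met by time $s_{i+1}$. Each arrow is used by the first path, the second, or both, and this choice and the past determine its tail. So the expected number of such pairs of paths is at most $3^n$ times (6). Summing over $n$ proves (a). □

**5. Proof of Proposition 2.** Let $P_t$ be the semigroup of the dual without births. Let $Q_t$ be the semigroup of coalescing Brownian motions with variance $2t$ that die at rate 1. The birth part of the generator is
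$$BF(A)=\sum_{x\in A}\sum_z\beta(z)\frac1M\sum_y\{F(A\cup\{y\})-F(A)\},$$
where $y$ runs over the colony $z$ steps from $x$.

Finitely many coalescing walks converge to coalescing Brownian motions. Indeed, Donsker's theorem applies until two of them come within distance $\delta$. By Lemma 1, for large $\theta$ those two then meet within time $\delta$ with probability at least $1-C\sqrt\delta$.

Fix $h>0$ and a set $A$ of $k$ points in $\mathbb R$. Let $g$ be a bounded function on sets of at most $k+1$ points, such that $g(\{x_1,\dots,x_j\})$ is continuous on $\mathbb R^j$ for each $j$. In the next two lemmas, constants may depend on $A$ and $g$.

LEMMA 2. *For $x\in A$, the quotient*
$$\varepsilon^{-1}\{Q_sg(A'\cup\{x'\pm\varepsilon\})-Q_sg(A')\}$$
*has a finite limit $D^\pm(x)$ as $\varepsilon\downarrow0$, $s\to h$, the $k$-point set $A'$ tends to $A$, and $x'\in A'$ tends to $x$.*

PROOF. We treat the plus sign. Drive the particles by independent Brownian motions, with $Z_0$ starting from $x'+\varepsilon$, $Z_1$ from $x'$, and $Z_2,\dots,Z_k$ from the rest of $A'$. Let $\tau$ be the meeting time of $Z_0$ and $Z_1$, and fix $r<h/2$.

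As in (4), the probability that by time $\tau\wedge r$ some particle dies, or moves by a quarter of the smallest spacing in $A$, is at most $CE(\tau\wedge r)\le C\varepsilon\sqrt r$. Off this event, the two systems agree after time $\tau$ if $\tau\le r$, and no coalescence occurs by time $r$ otherwise. So the quotient equals
$$\varepsilon^{-1}E\big[Q_{s-r}g(\{Z_0(r),\dots,Z_k(r)\})-Q_{s-r}g(\{Z_1(r),\dots,Z_k(r)\});\ \tau>r\big]+O(\sqrt r).$$
Let $\varphi$ be the normal density with variance $2r$. By reflection, the density of $(Z_1(r),Z_0(r))$ on $\{\tau>r\}$ is
$$\varphi(u-x')\varphi(v-x'-\varepsilon)-\varphi(v-x')\varphi(u-x'-\varepsilon),\qquad u<v.$$
After division by $\varepsilon$ this converges in $L^1$. The densities of the other particles also converge in $L^1$, and the integrand is bounded and continuous in $s$. Thus the first term converges for each $r$. Let $r\to0$. □

The next lemma is where we use the strip of [5]. Write $g_\theta\to g$ if the $g_\theta$ are uniformly bounded and $g_\theta(\{x_1,\dots,x_j\})\to g(\{y_1,\dots,y_j\})$ whenever $j\le k+1$ and $\bar x_i\to y_i$ for each $i$.

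LEMMA 3. *If $\beta$ is $b$-admissible, $g_\theta\to g$ and $A_\theta\to A$, then*
$$BP_hg_\theta(A_\theta)\to b\sum_{x\in A}\{D^+(x)+D^-(x)\}.$$

PROOF. Take $\varepsilon<\delta$, with $\delta$ smaller than 1, $h/2$ and a quarter of the smallest spacing in $A$. Fix a parent $x\in A_\theta$ and a child $y$. Run the systems started from $A_\theta$ and $A_\theta\cup\{y\}$ until the time $\tau_\varepsilon$ of the pair $x,y$.

On $\{\tau_\varepsilon<\tau\}$ the martingale of Lemma 1 stops at $\varepsilon+o(1)$, and otherwise it stops at 0. So, uniformly over the possible children,
$$P(\tau_\varepsilon<\tau)=\frac{d(x,y)}{\varepsilon+o(1)}.$$
Sum over $y$ with the birth rates as weights. By symmetry, the total weight of exits on each side of the strip converges to $b/\varepsilon$.

Discard the event that $\tau_\varepsilon>\delta$, or that one of the $k+1$ walks meets a death mark or moves by $\delta$ by time $\tau_\varepsilon$. By (4) and Lemma 1, its total weight is at most $C\varepsilon/\delta^2$.

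On what remains, the two systems agree if $\tau_\varepsilon=\tau$. Otherwise they are in states $A'$ and $A'\cup\{y'\}$. Here $A'$ is within $\delta+o(1)$ of $A$, and $y'$ is at displacement $\pm\varepsilon+o(1)$ from its parent. By the convergence of coalescing walks, compactness and Lemma 2,
$$\big|P_{h-\tau_\varepsilon}g_\theta(A'\cup\{y'\})-P_{h-\tau_\varepsilon}g_\theta(A')-\varepsilon D^\pm(x)\big|\le\varepsilon e(\delta)+o(1)$$
uniformly, where $e(\delta)\to0$ as $\delta\to0$. By the strong Markov property, the contribution of the parent $x$ is
$$b\{D^+(x)+D^-(x)\}+O(e(\delta)+\varepsilon/\delta^2)+o(1).$$
Let $\theta\to\infty$, then $\varepsilon\to0$, then $\delta\to0$. □

Since the limit sees only the strength of $\beta$, we can exchange birth rates as in Lindeberg's method.

LEMMA 4. *Let $\xi$ and $\xi'$ have the same $\theta$, $p$ and $M$, and $b$-admissible birth rates $\beta$ and $\beta'$. Start both from $A_\theta\to A$. For each $t$, the total variation distance between $\xi_t$ and $\xi'_t$ tends to 0.*

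PROOF. Let $|f_\theta|\le1$ and $F_r(S)=Ef_\theta(\xi_r^S)$. Duhamel's formula gives
$$Ef_\theta(\xi'_t)-Ef_\theta(\xi_t)=\int_0^tE\,(B'-B)F_{t-s}(\xi'_s)\,ds.\tag{7}$$
By additivity and Proposition 1(b), for $x\in S$ and $r\le t$,
$$|F_r(S\cup\{y\})-F_r(S)|\le\frac{Cd(x,y)}{\sqrt r},\qquad|BF_r(S)|+|B'F_r(S)|\le\frac{C|S|}{\sqrt r}.\tag{8}$$

We claim that $(B'-B)F_r(S_\theta)\to0$ if $r>0$ and $S_\theta\to S$. For $h<r/2$ write
$$F_r=P_hF_{r-h}+\int_0^hP_vBF_{r-v}\,dv.$$
By (8), $BF_{r-v}$ is bounded on sets of at most $|S|+1$ points. The estimate (8) also holds for the system without births. Hence $B'-B$ applied to the integral is at most $C\int_0^hv^{-1/2}dv$ in absolute value at $S_\theta$, where $C$ depends on $r$ and $|S|$.

By the first bound in (8) and the Arzelà–Ascoli argument, every subsequence has a further one along which $F_{r-h}\to g$ for some $g$ as above. Along it, Lemma 3 gives $(B'-B)P_hF_{r-h}(S_\theta)\to0$. Since $h$ is arbitrary, the claim follows. By compactness, the convergence is uniform over sets of bounded size, in a bounded interval, with spacings bounded below.

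Fix $s>0$. By Proposition 1(a) and (c), $|\xi'_s|$ is bounded in $L^2$ and the positions in $\xi'_s$ are tight. For the spacings, apply (d) at time $s-h$, and use the local central limit bound for the difference of two walks. The probability that $\xi'_s$ has two points within distance $\delta$ is then at most
$$C\sqrt h+C(\delta+1/L)/\sqrt h.$$
This is small if we choose $h$ and then $\delta$ small. So the integrand in (7) tends to 0. By (8) it is dominated by $C/\sqrt{t-s}$, and the lemma follows. □

PROOF OF PROPOSITION 2. For $\omega\in(0,1)$, let $\xi^{(\omega)}$ be the system with $\beta(\pm\lfloor\omega L\rfloor)=b/\omega$ and no other births, started from $A_\theta$. For fixed $\omega$ its strength tends to $b$, and its birth rate is bounded. Applying the convergence of coalescing walks between births, $\xi_t^{(\omega)}$ converges to $\zeta_t^{(\omega)}$. This is the system of coalescing Brownian motions that die at rate 1 and give birth at each of the displacements $\pm\omega$ at rate $b/\omega$. It does not involve $p$, $q$ or $M$.

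For bounded continuous $f$,
$$\lim_{\omega\to0}\limsup_{\theta\to\infty}|Ef(\xi_t)-Ef(\xi_t^{(\omega)})|=0.$$
Otherwise a diagonal sequence with $\omega\to0$ would be $b$-admissible and would contradict Lemma 4. It follows that $\lim_\theta Ef(\xi_t)$ and $\lim_\omega Ef(\zeta_t^{(\omega)})$ both exist and are equal. Proposition 1(a) and (c) give tightness, and (a) gives convergence of the means. □

**6. Proof of Proposition 3.** By Proposition 2 we may study $\zeta$ through the nearest-neighbor model, with $L=\sqrt\theta$ and $\lambda=bL$, along any subsequence. In this model two paths cannot change order without meeting.

For an interval $I=[x,y]$, let $r_t^I$ be the rightmost position in $\xi_t^{(-\infty,y]}$, and $l_t^I$ the leftmost position in $\xi_t^{[x,\infty)}$. Switching paths where they meet shows that on $\{\xi_t^I\ne\emptyset\}$ both edges belong to $\xi_t^I$, and
$$\xi_t^I=\xi_t^{\mathbb Z}\cap[l_t^I,r_t^I].\tag{9}$$
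Just before $\xi^I$ dies out, it consists of one site, which is both edges. So $r^I<l^I$ at the time of extinction. The same statements hold for $\eta$, whose paths are the reversed ones. Write $r_t$ and $l_t$ for the edges when $I=\{0\}$. By (1) and reflection, $r_t$ has the same law for $\xi$ and for $\eta$.

In both processes the right edge is dominated by a walk that steps right at rate $\lambda+\theta$ and left at rate $\theta$. Hence
$$P\Big(\sup_{s\le t}r_s\ge y\Big)\le Ce^{Ct-y}.\tag{10}$$
The walks of $\xi$ from the centers of disjoint unit intervals stay in them and avoid death up to time $t$, independently and with probability at least $c(t)>0$. So $r_t$ also has an exponential lower tail, uniformly in $\theta$. Finally, summing Proposition 1(b) over adjacent sites gives
$$E|\xi_1^I|\le C(1+\text{length of }I).\tag{11}$$

For integers $j<k$, let $r_j+r_{j,k}$ be the rightmost position reached at time $k$ from $(-\infty,r_j]$ at time $j$. This array has three properties:

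1. $r_{0,k}\le r_{0,j}+r_{j,k}$;
2. for each $k$, the variables $r_{ik,(i+1)k}$, $i\ge0$, are i.i.d.;
3. the law of $(r_{j,j+k})_{k\ge1}$ does not depend on $j$.

LEMMA 5. *If $b_c<b_1<b$, then $\liminf_{\theta\to\infty}Er_k\ge(b-b_1)k$ for every integer $k\ge1$.*

PROOF. First take $\lambda=b_1L$, and suppose that $Er_k\le-\delta<0$ along a subsequence. By the uniform exponential tails, there are $v>0$ and $c<1$ with $Ee^{vr_k}\le c$ along it. Properties 1 and 2 give $Ee^{vr_{jk}}\le c^j$. On $\{\xi_t^0\ne\emptyset\}$ we have $l_t\le r_t$, and so
$$1+r_t-l_t\le C(e^{vr_t}+e^{-vl_t}).$$
By (11), $E|\xi^0_{jk+1}|\le Cc^j$. For large $j$ this contradicts $b_1>b_c$. Thus $\liminf Er_k\ge0$ at $b_1$.

To raise the parameter we follow [2]. Let $A$ have rightmost site $x$. By additivity, the gain in the right edge from adding the site $x+1$ to $A$ is at least the gain from adding it to $(-\infty,x]$. By translation invariance, the latter has mean $1/L$.

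Now give the $b_1$ process extra births, from its rightmost particle to the right, at the times of an independent Poisson process of rate $(b-b_1)L$. The result is dominated by the $b$ process. If we insert the extra births in chronological order, each one increases the mean edge at time $k$ by at least $1/L$. Their expected number is $(b-b_1)Lk$, and the lemma follows. □

Pass to a subsequence along which the arrays $(r_{j,k})$ for $\xi$ and for $\eta$ each converge in law. Either limit $(R_{j,k})$ is integrable and has properties 1–3. Liggett's subadditive ergodic theorem [10] states that for such an array, if $\alpha=\inf_kER_{0,k}/k>-\infty$, then
$$R_{0,k}/k\to\alpha\quad\text{almost surely}.\tag{12}$$
The value of $\alpha$ is the same for the two arrays. By Lemma 5 and uniform integrability, $\alpha>0$. All limits in $\theta$ are now taken along this subsequence.

LEMMA 6. *For each $\varepsilon>0$ there is an $\ell$ such that, with $I=[-\ell,\ell]$, for every integer $T\ge1$,*
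$$\limsup_\theta P(\xi_T^I=\emptyset)\le\varepsilon,\qquad\limsup_\theta P(\xi_T^{\mathbb Z}\cap I=\emptyset)\le\varepsilon.$$

PROOF. By (12), for large $\ell$,
$$P\Big(\inf_k(R_{0,k}-\alpha k/2)\le-\ell/2\Big)<\varepsilon/4.$$
So for large $\theta$, with probability at least $1-\varepsilon/2$, we have $r_k^I-l_k^I\ge\ell+\alpha k$ for all integers $k\le T$.

Suppose this holds and the process dies at a time in $(k-1,k]$. At that stopping time $r^I<l^I$, so one of the edges must advance by $(\ell+\alpha k)/2$ within one time unit. By (10) and the strong Markov property, the total probability of these events is at most $C\sum_ke^{-(\ell+\alpha k)/2}$. This is less than $\varepsilon/2$ for large $\ell$, which proves the first bound. The same argument applies to $\eta$, and (1) then gives the second. □

PROOF OF PROPOSITION 3. By additivity,
$$P(\xi_{T+1}^I\ne\emptyset)\le E|\xi_1^I|\,P(\xi_T^0\ne\emptyset).$$
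Lemma 6 with $\varepsilon=1/2$ and (11) show that $\rho=\rho(b)>0$.

Write $\rho_t=P(\zeta_t^0\ne\emptyset)$. Let $A$ be a seed, let $A_\theta\to A$, and let $N$ be the number of $x\in A_\theta$ with $\xi_T^x\ne\emptyset$. Disjoint regions of the graphical representation are independent. So for $T\ge t$, Proposition 1(c) gives
$$\lim_\theta EN\ge K\rho,\qquad\limsup_\theta EN^2\le K+K^2(\rho_t^2+Ce^{Ct-D/3}).$$
Choose $t$, then $D$ and $K$, large. The inequality $P(N>0)\ge(EN)^2/EN^2$ yields
$$\liminf_\theta P(N>0)\ge1-\varepsilon\qquad\text{for all }T\ge t.\tag{13}$$

Next take $\ell$ from Lemma 6 with $\varepsilon/(2K)$ in place of $\varepsilon$. For large $T$ we can place $2K$ intervals of length $2\ell$ as the proposition requires. With probability at least $1-\varepsilon-o(1)$, $\xi_T^{\mathbb Z}$ meets all of them.

Since $4W<\alpha T$ by a fixed proportion, (12) shows that $\limsup_\theta P(r_T\le4W+1)\le\varepsilon/(2K)$ for large $T$. Hence, if $A\subset[-W,W]$, then with probability at least $1-\varepsilon-o(1)$,
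$$[l_T^{\{x\}},r_T^{\{x\}}]\supset[-3W,3W]\qquad\text{for every }x\in A_\theta.$$
When these two events occur and $N>0$, (9) shows that $\xi_T^{A_\theta}$ meets all $2K$ intervals. By (13) this has probability at least $1-3\varepsilon-o(1)$. For a single starting point, the same argument gives $\rho-2\varepsilon-o(1)$. Meeting finitely many closed intervals is a closed condition on point measures, so by Proposition 2 both bounds pass to $\zeta_T^A$. □

## REFERENCES

[1] DOERING, C. R., BURSCHKA, M. A. and HORSTHEMKE, W. (1991). Fluctuations and correlations in a diffusion-reaction system: Exact hydrodynamics. *J. Statist. Phys.* **65** 953–970.

[2] DURRETT, R. (1980). On the growth of one dimensional contact processes. *Ann. Probab.* **8** 890–907.

[3] DURRETT, R. (1995). Ten lectures on particle systems. *Lecture Notes in Math.* **1608** 97–201. Springer, Berlin.

[4] DURRETT, R., LIGGETT, T. M. and ZHANG, Y. (2014). The contact process with fast voting. *Electron. J. Probab.* **19**.

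[5] DURRETT, R. and RESTREPO, M. (2008). One-dimensional stepping stone models, sardine genetics and Brownian local time. *Ann. Appl. Probab.* **18** 334–358.

[6] HOLLEY, R. and LIGGETT, T. M. (1978). The survival of contact processes. *Ann. Probab.* **6** 198–206.

[7] KALUZA, T. (1928). Über die Koeffizienten reziproker Potenzreihen. *Math. Z.* **28** 161–170.

[8] KREBS, K., JAFARPOUR, F. H. and SCHÜTZ, G. M. (2003). Microscopic structure of travelling wave solutions in a class of stochastic interacting particle systems. *New J. Phys.* **5** 145.

[9] LAVRENTOVICH, M. O., KOROLEV, K. S. and NELSON, D. R. (2013). Radial Domany–Kinzel models with mutation and selection. *Phys. Rev. E* **87** 012103.

[10] LIGGETT, T. M. (1985). An improved subadditive ergodic theorem. *Ann. Probab.* **13** 1279–1285.

[11] LIGGETT, T. M. (1995). Survival of discrete time growth models, with applications to oriented percolation. *Ann. Appl. Probab.* **5** 613–636.

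[12] NEWMAN, C. M., RAVISHANKAR, K. and SCHERTZER, E. (2015). Brownian net with killing. *Stochastic Process. Appl.* **125** 1148–1194.

[13] SPITZER, F. (1976). *Principles of Random Walk*, 2nd ed. Springer, New York.

[14] SUDBURY, A. and LLOYD, P. (1995). Quantum operators in classical probability theory. II. The concept of duality in interacting particle systems. *Ann. Probab.* **23** 1816–1830.

[15] SUN, R. and SWART, J. M. (2008). The Brownian net. *Ann. Probab.* **36** 1153–1208.

[16] SUN, R., SWART, J. M. and YU, J. (2024). Universality of the Brownian net. arXiv preprint.
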